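# Analytic gravitational backreaction on cosmic string loops with small-scale structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat gravitational backreaction on cosmic string loops analytically in two regimes, both of which allow any number of kinks of any angle in one worldsheet function. When the other function is smooth, the first obeys at short distances a universal nonlinear diffusion equation of order 1/3. Wiggles of any amplitude then decay exponentially, with an explicit bound on the rate. A small kink rounds into an Airy profile, which cuts off its power spectrum as $\exp(-\mathrm{const}\,n^{1/3})$. At leading order, cusps made by rounding strengthen linearly with the age of the loop. For an infinite-dimensional family of symmetric loops we control the whole evolution, including self-intersections. Above a threshold in angular momentum, these loops converge to the Allen-Casper-Ottewill loop, with bounds independent of how fine their initial structure is. This proves, for that family, the loss of memory conjectured from simulations.

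## I. Introduction

Cosmic strings are linelike defects that may have been left by a phase transition in the early universe [1]. A network of strings sheds loops, which oscillate and decay into gravitational waves. The signal depends on the shapes of the loops, and these change as the loops respond to their own gravitational fields [2].

Most of what is known about this backreaction is numerical. Wachter, Olum, Blanco-Pillado, Gade and Sivakumar [3] evolved loops of up to 3304 segments, the smaller ones to 70% evaporation. They found that small-scale structure is smoothed, that the power $\Gamma$ levels off, that self-intersections are usually minor, and that the cusps formed from kinks are weak. They conjectured that loops with more structure reach a similar state, which matters because real loops have far more kinks than can be simulated. More recently, Gerblich, Battye and Shellard [4] evolved kinkless loops continuously and resolved cusps within an oscillation.

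Analytic results are more limited. The damping of small-amplitude modes was estimated in Refs. [5,6]. Blanco-Pillado, Olum and Wachter [7] found that the force near a sharp kink diverges as the inverse cube root of the distance. They inferred that the rounded region grows as the cube of time, but their calculation omits the effect of the rounding on the force. Complete histories are known for special loops that keep their shape [8,9], notably the Allen-Casper-Ottewill (ACO) loop [10].

In this paper we derive the smoothing from the equations that Ref. [3] integrates numerically. The main results are the nonlinear short-distance law, Eq. (11), with its consequences, Eqs. (20)–(23), and the relaxation bounds, Eqs. (26)–(28). To our knowledge, the latter give the first proof that backreaction drives a family of differently shaped loops to a common shape.

In Sec. II we describe the loops we study. In Sec. III we compute the backreaction force, and in Sec. IV the high-frequency radiation. In Sec. V we discuss smoothing, kinks, spectra, cusps, relaxation and self-intersections. We conclude in Sec. VI.

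We set the speed of light to 1 and use signature $(+,-,-,-)$. Euler's gamma function is written $\Gamma_E$.

## II. Strings and our two classes of loops

A Nambu-Goto loop of tension $\mu$ has the worldsheet
$$X(u,v)=\tfrac12[A(v)+B(u)],\tag{1}$$
with null tangents $a=A'$ and $b=B'$. Over one period, $A$ and $B$ advance by the same vector $\Pi$, and $\Pi^2=L^2$, where $L$ is the invariant length. Unless we say otherwise, we use the rest frame and take $a^0=b^0=1$. Then $\mathbf a$ and $\mathbf b$ lie on the unit sphere. A kink is a jump in either, and a cusp is a point where they coincide.

Following Ref. [3], we measure age by $s$, the number of oscillations times $G\mu$. If the radiated power is $\Gamma G\mu^2$, then
$$ds=\frac{2G\mu}{L}\,dt,\qquad \frac{dL^2}{ds}=-\Gamma L^2 .\tag{2}$$
The evaporation fraction is $\chi=1-L/L_0$.

In our first class of loops, $B$ is smooth with curvature $\kappa(u)=|\mathbf b'|>0$, and $A$ is arbitrary.

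We call the second class *axial*. Here $\mathbf B$ consists of two straight segments, running up and down the $z$ axis. For some $m\ge3$, the function $A$ obeys
$$A(v+L/m)=\mathcal R A(v)+\Pi/m,\tag{3}$$
where $\mathcal R$ is a rotation by $2\pi/m$ about that axis. We exclude cusps, so $\mathbf a\ne\pm\hat{\mathbf z}$. Otherwise $A$ is arbitrary, and it need not be planar. We write $Z=A^x+iA^y$ for its projection. The ACO loop is the case where $\mathbf A$ is a circle in the $xy$ plane.

We use linearized gravity averaged over an oscillation, which is the limit $G\mu\to0$ at fixed $s$. Effects within one oscillation, such as the cutoff found in Ref. [4], lie outside this limit. As in numerical work, we assume that the evolution equations have a unique solution, regular enough for the force integrals to converge.

## III. Gravitational backreaction

The worldsheet accelerates according to $X^\gamma_{,uv}=-\frac14\Gamma^\gamma_{\alpha\beta}a^\alpha b^\beta$, and in one oscillation $a$ changes by $2\oint X_{,uv}\,du$ [2,7]. One term of the Christoffel symbol is a derivative with respect to $u$ and drops out, leaving
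$$\partial_s a_\gamma=\frac1{4G\mu}\oint du\,(\partial_\gamma h_{\alpha\beta}-\partial_\alpha h_{\gamma\beta})\,a^\alpha b^\beta .\tag{4}$$

Let $(u',v')$ be a source point with tangents $\tilde a$ and $\tilde b$. Put $y=A(v')-A(v)$ and $\Delta B=B(u)-B(u')$. The retarded metric perturbation is
$$h_{\alpha\beta}=-8G\mu\oint dv'\!\int_{-\infty}^{\infty}\! du'\,\big(\tilde a_\alpha\tilde b_\beta+\tilde b_\alpha\tilde a_\beta-\eta_{\alpha\beta}\,\tilde a\cdot\tilde b\big)\,\delta_+\big((\Delta B-y)^2\big),\tag{5}$$
where $\delta_+$ is supported on the future light cone. A derivative with respect to the observer's position acts as $-2\,\partial/\partial y$.

All dependence on $B$ can be collected into two functions of $y$,
$$\begin{aligned}\phi&=\oint du\!\int du'\,(b\cdot\tilde b)\,\delta_+\big((\Delta B-y)^2\big),\\ \Phi_{\alpha\beta}&=\oint du\!\int du'\,(\tilde b_\alpha b_\beta-b_\alpha\tilde b_\beta)\,\delta_+\big((\Delta B-y)^2\big).\end{aligned}\tag{6}$$
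Both are periodic under $y\to y+\Pi$. With $V_\alpha=\phi\,\tilde a_\alpha+\Phi_{\alpha\beta}\tilde a^\beta$, and derivatives now taken with respect to $y$, Eq. (4) reads
$$\partial_sa_\gamma=4\oint dv'\,a^\alpha(\partial_\gamma V_\alpha-\partial_\alpha V_\gamma).$$

Since $\tilde a\cdot\partial=d/dv'$, we may add $a_\gamma\,\tilde a\cdot\partial\phi+a^\alpha\,\tilde a\cdot\partial\Phi_{\gamma\alpha}$ to the integrand. This gives
$$\partial_sa_\gamma=4\oint dv'\,\big[-R_\gamma(\partial\phi)+\Psi_{\gamma\alpha\beta}\,a^\alpha\tilde a^\beta\big],\tag{7}$$
where $\Psi_{\gamma\alpha\beta}=\partial_\gamma\Phi_{\alpha\beta}+\partial_\alpha\Phi_{\beta\gamma}+\partial_\beta\Phi_{\gamma\alpha}$ and, for any vector $e$,
$$R(e)=(e\cdot a)\,\tilde a-(e\cdot\tilde a)\,a-(a\cdot\tilde a)\,e .\tag{8}$$

These steps are done with the regulated function $\delta_+(x^2-\varepsilon^2)$. Both terms in Eq. (7) vanish when $\tilde a=a$, which makes the integral converge at $v'=v$ and lets us remove the regulator. Equation (7) keeps $a$ null and is covariant under relabeling of $v$, so we need not restore $a^0=1$ as the loop evolves.

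### A. Light-cone modes

In both classes of loops, the dissipative force will be a sum of terms of the form
$$\int dv'\,K(|e\cdot y|)\,R(e),$$
with $e$ null and $v'$ on one side of $v$. Each such term is linear in its own light-cone gauge [11], as we now show.

Suppose $A$ is periodic up to a displacement $\Pi$. It may describe a whole loop or a train of wiggles. Choose coordinates with $e\cdot x=x^+$, where $x^\pm=t\pm z$, and label the curve by $\sigma=e\cdot A$. Then $a^+=1$ and $a^-=|\zeta|^2$, where $\zeta=a^x+ia^y$. With $\ell=e\cdot\Pi$,
$$\zeta=\sum_j z_je^{2\pi ij\sigma/\ell},\qquad \Pi^2=\ell^2\sum_{j\ne0}|z_j|^2 .\tag{9}$$
We define weights $p_j=\ell^2|z_j|^2/\Pi^2$ for $j\neq0$, which sum to 1.

Now $e\cdot R(e)=0$, so the force preserves the label $\sigma$ and the period $\ell$. The transverse part of $R(e)$ is $\tilde\zeta-\zeta$. The modes therefore evolve independently, whatever their amplitude:
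$$\partial_s|z_j|^2=-2|z_j|^2\int d\xi\,K(\xi)\,[1-\cos(2\pi j\xi/\ell)] .\tag{10}$$

The rate of change of a geometric quantity such as $\Pi^2$ is linear in the force. We can thus compute the contribution of each $e$ in its own gauge and add the results.

### B. The force at short distances

Let $B$ be smooth. Consider a stretch $|v'-v|\le v_0$ of $A$ with no cusp, so that $\tilde a\cdot b\ge c>0$ for all $u$. Here $v_0$ is a small fixed fraction of $L$. In Appendix A we show that the force from this stretch is
$$\boxed{\;\partial_sa(v)=\frac{4}{3^{4/3}}\oint du\,\kappa^{2/3}\int_{v'>v}dv'\,\frac{R(b)}{(b\cdot y)^{4/3}}\;}\tag{11}$$
up to a remainder bounded by
$$C\int_{-v_0}^{v_0}|\mathbf a(v+\xi)-\mathbf a(v)|\,\frac{d\xi}{|\xi|}.\tag{12}$$
The constant $C$ depends on $B$ and $c$, but not on $A$.

For structure on a scale $w\ll L$, Eq. (11) is of order $(L/w)^{1/3}$, while Eq. (12) is only of order $\ln(L/w)$. The rest of a generic non-self-intersecting loop contributes a force that stays bounded as $w\to0$, because Eq. (7) contains no derivatives of $a$. So Eq. (11), with $v'$ extended to infinity, is the short-distance limit of backreaction at any amplitude.

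As a check, take a sharp kink from $a_-$ to $a_+$, and an observer at parameter distance $x$ below it. Then
$$\partial_sa=\frac{4}{(3x)^{1/3}}\oint du\,\frac{\kappa^{2/3}R(b)}{(b\cdot a_-)^{1/3}\,(b\cdot a_+)},$$
in agreement with Eq. (71) of Ref. [7].

### C. The force on axial loops

Backreaction keeps an axial loop axial. The symmetry (3) maps the worldsheet to itself without changing $u$, so $\partial_sb(u)$ is invariant under $\mathcal R$ and lies in the $tz$ plane. It is also orthogonal to $b$, and hence parallel to $b$. Thus $B$ remains two null segments, while the force on $A$ respects Eq. (3). Any recoil is along $z$ and is removed by a boost that preserves the class.

Only pairs of points on opposite segments contribute to Eq. (6). Their separations $\Delta B$ fill the squares $jL\le x^\pm\le(j+1)L$, for integer $j$. Each square is covered twice, once for each choice of the observer's segment. The two coverings cancel in $\Phi$ and add in $\phi$. Since $b\cdot\tilde b=2$ and $dx^+dx^-=4\,du\,du'$, the function $\phi$ is the integral of $\delta_+$ over the squares with unit weight.

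Take $v-L<v'<v$, and put $Y=-y$ and $\rho=|Z(v)-Z(v')|$. Both $Y$ and $\Pi-Y$ are future causal vectors, so $0\le Y^\pm\le L$ and $Y^+Y^-\ge\rho^2$. In terms of $r^\pm=x^\pm+Y^\pm$, the support of $\delta_+$ is the branch $r^\pm>0$ of the hyperbola $r^+r^-=\rho^2$. It meets only the square $j=-1$, and so
$$\phi=\int_{\rho^2/Y^-}^{Y^+}\frac{dr^+}{r^+}=\ln\frac{Y^+Y^-}{\rho^2}.\tag{13}$$

Define null vectors $e_\pm$ by $e_\pm\cdot x=x^\pm$, and let $\psi=-\ln\rho^2$. The exact force is then
$$\partial_sa=4\int_{v-L}^{v}dv'\left[\frac{R(e_+)}{Y^+}+\frac{R(e_-)}{Y^-}+R(\partial_Y\psi)\right].\tag{14}$$

The last term changes neither $\Pi$ nor the signed area $S=\frac12\oint\mathbf A_\perp\times\mathbf a_\perp\,dv$ enclosed by $Z$. To see this, regulate $\rho^2\to\rho^2+\varepsilon^2$ and write
$$R(\partial_Y\psi)=\tilde a\,\partial_v\psi+a\,\partial_{v'}\psi-(a\cdot\tilde a)\,\partial_Y\psi .$$
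In $\partial_s\Pi=\oint\partial_sa\,dv$, the first two pieces are total derivatives and the third is odd under $v\leftrightarrow v'$.

In $\partial_sS=\oint\mathbf A_\perp\times\partial_s\mathbf a_\perp\,dv$, the first piece integrates by parts to $-\psi\,\mathbf a_\perp\times\tilde{\mathbf a}_\perp$, which is odd under the exchange. The second is a total derivative in $v'$. The third symmetrizes to a multiple of $\mathbf Y_\perp\times\nabla\psi$, which vanishes.

## IV. Gravitational wave power

In units of $G\mu^2$, the power in harmonic $n$ in direction $\hat{\boldsymbol\Omega}$ is [12]
$$\frac{dP_n}{d\Omega}=8\pi n^2\big[|I_\perp|^2|J_\perp|^2+4\,\mathrm{Im}(I_xI_y^*)\,\mathrm{Im}(J_xJ_y^*)\big].\tag{15}$$
Here $\mathbf I=L^{-1}\oint dv\,\mathbf a\,e^{ik(v-\hat{\boldsymbol\Omega}\cdot\mathbf A)}$ with $k=2\pi n/L$, and $\mathbf J$ is defined likewise from $B$. The directions $x$ and $y$ are perpendicular to $\hat{\boldsymbol\Omega}$.

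For smooth $B$ and large $n$, $\mathbf J$ is confined to a narrow ribbon around the curve $\mathbf b$ [12,13]. Let $\vartheta$ be the angular distance from the curve. Appendix B gives
$$\int d\vartheta\,|J_\perp|^2=\frac{\sqrt3\,\pi d_0}{L^2k^{5/3}\kappa^{1/3}},\qquad d_0=\frac{4\,\Gamma_E(2/3)}{3^{1/3}}\approx3.756 .\tag{16}$$
The factor $\mathrm{Im}(J_xJ_y^*)$ is odd in $\vartheta$. If the factors involving $\mathbf I$ vary little across the ribbon, whose length element is $\kappa\,du$, then
$$P_n\simeq2\sqrt3\,d_0\,k^{1/3}\oint du\,\kappa^{2/3}\,\big|I_\perp(\hat{\boldsymbol\Omega}=\mathbf b)\big|^2 .\tag{17}$$

At a cusp, two such ribbons cross at some angle $\varphi$, and the integral over directions factorizes. With curvatures $\kappa_A$ and $\kappa_B$ at the cusp, the resulting spectrum is $Qn^{-4/3}$, where
$$Q=\frac{3d_0^2}{(2\pi L^2\kappa_A\kappa_B)^{1/3}\,|\sin\varphi|}.\tag{18}$$

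## V. Results

Sections V A–V D concern the limiting equation (11). When we integrate it in $s$ we hold $B$ fixed. This is the leading approximation for structure confined to a small part of the loop, which is smoothed in a time $s\sim(w/L)^{1/3}\ll1$. Sections V E and V F concern axial loops and use the exact force (14).

The rates in the first part are all set by one function,
$$D(y)=d_0\oint du\,\frac{\kappa^{2/3}}{(b\cdot y)^{1/3}} .\tag{19}$$

### A. The smoothing of small-scale structure

Consider a periodic train of wiggles with displacement $\Pi$ per period. The invariant $\Pi^2$ equals $(\Pi^0)^2$ times the variance of $\mathbf a$, so it vanishes only when $A$ is straight.

We apply Eq. (10) for each $u$, with $e=b(u)$ and $K\propto\xi^{-4/3}$. The integral we need is
$$\int_0^\infty\xi^{-4/3}(1-\cos q\xi)\,d\xi=\tfrac{3\sqrt3}{2}\,\Gamma_E(2/3)\,|q|^{1/3}.$$
The result is
$$\frac{d\ln\Pi^2}{ds}=-\sqrt3\,d_0\oint du\,\kappa^{2/3}\sum_{j\neq0}p_j(u)\left(\frac{2\pi|j|}{b\cdot\Pi}\right)^{1/3}\le-\sqrt3\,(2\pi)^{1/3}D(\Pi).\tag{20}$$

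The term with a given $u$ leaves $b\cdot\Pi$ and $z_0$ unchanged and lowers $\Pi^2$, so it changes $\Pi$ by a negative multiple of $b(u)$. Hence $D(\Pi)$ can only grow, and $\Pi^2$ decays at least exponentially. The bound holds for any amplitude and any number of kinks per period.

Equation (20) also checks the normalization. For a whole loop, $|I_\perp|^2=(p_n+p_{-n})/2$. The radiated power (17) then matches the loss in Eq. (20) harmonic by harmonic.

There is also a maximum principle. A circular cap on the unit sphere is a set $N\cdot a\ge0$ with $N$ spacelike. It misses the curve $\mathbf b$ if $N\cdot b<0$ for all $u$. Suppose all tangents lie in such a cap, and $a$ is on its edge. Then
$$N\cdot R(b)=(b\cdot a)(N\cdot\tilde a)-(a\cdot\tilde a)(N\cdot b)\ge0,$$
with equality only when $\tilde a\parallel a$. The force on the edge points inward, so the tangents cannot leave the cap. Structure contained in such a cap therefore never produces a cusp, and the assumption behind Eq. (12) remains true as it evolves.

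### B. The rounding of kinks

Place a kink at $v=0$, with $a=a_-$ below and $a=a_+$ above. Equation (11) involves only $v'>v$, so the part above the kink does not change. The equation and the initial data are both invariant under $v\to\lambda^3v$, $s\to\lambda s$. By uniqueness, a kink of any angle evolves self-similarly, with $a$ a function of $v/s^3$.

For a small kink angle $\theta$ we can find the profile. To first order about a constant tangent, the product $a\cdot\tilde a$ in Eq. (8) is negligible, and the term along $a$ only rescales $a$. Small changes of direction thus obey
$$\partial_s\,\delta\mathbf a(v)=\frac{D}{3\Gamma_E(2/3)}\int_0^\infty\frac{d\xi}{\xi^{4/3}}\,[\delta\mathbf a(v+\xi)-\delta\mathbf a(v)],\tag{21}$$
where $D=D(a)$. This is a one-sided diffusion equation of order 1/3.

Write $\mathbf a=\mathbf a_++(\mathbf a_--\mathbf a_+)\,g(x)$, with $x=-v$. The Laplace transform of $g$, with variable $\nu$, obeys $\partial_s\hat g=-D\nu^{1/3}\hat g$. Hence $\hat g=\nu^{-1}e^{-Ds\nu^{1/3}}$. Inverting this (Appendix B) gives
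$$g=F(x/w),\qquad w=(Ds)^3,\qquad F(x)=3\int_{(3x)^{-1/3}}^\infty\mathrm{Ai}(z)\,dz .\tag{22}$$

Far below the kink, $1-g\simeq(w/x)^{1/3}/\Gamma_E(2/3)$, which is the first-order result of Ref. [7]. Close to the kink, where that result diverges, $g$ vanishes as $\exp[-2\sqrt{w/27x}\,]$ times a power of $x$. The rounded kink is infinitely differentiable, but not analytic at $x=0$.

### C. Changes to the loop power spectrum

Take a small kink away from the curve $\mathbf b$. Integrating $\mathbf I$ by parts gives the Fourier transform of $g'$ at wavenumber $k\,a\cdot b$. The squared modulus of that transform at wavenumber $q$ is $\exp[-\sqrt3(qw)^{1/3}]$. To lowest order in $\theta$, Eq. (17) becomes
$$P_n\simeq\frac{2\sqrt3\,d_0\,\theta^2}{L^2k^{5/3}}\oint du\,\frac{\kappa^{2/3}}{(a\cdot b)^2}\,\exp\!\big[-\sqrt3\,(kw\,a\cdot b)^{1/3}\big].\tag{23}$$

At $w=0$ this is the usual $n^{-5/3}$ kink spectrum. Reference [3] expected smoothing to cut the spectrum off exponentially. The cutoff is in fact a stretched exponential, and so is much more gradual.

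For example, let $\mathbf B$ be a circle, with $\mathbf a$ along its axis. Then $D\approx12.8\,L^{1/3}$, and
$$P_n\approx2.07\,\theta^2\,n^{-5/3}\exp(-40.9\,s\,n^{1/3}).$$

### D. The formation of cusps

By the maximum principle, a kink of any angle produces no cusp if $\mathbf a_\pm$ lie in a common cap that misses the curve $\mathbf b$. If they lie on opposite sides of the curve, a continuous profile must cross it.

The bound (12) does not cover the crossing, so the rest of this subsection is a leading-order calculation and not a proof. Its justification is as follows. Write $b\cdot y=y^0d^2/2$. The terms dropped from the light-cone condition in Appendix A have relative size $(y^0/Ld)^{2/3}$. In a rounded kink, $\mathbf a$ turns by about $\theta y^0/w$ between observer and source, and $d$ is at least of this order. The expansion parameter is thus at most about $(w/\theta L)^{2/3}$, which is small for a young loop. The integral $D$ also converges at the crossing, where its integrand goes as $|u|^{-2/3}$.

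Self-similarity now gives $\kappa_A\propto s^{-3}$ at the cusp, so $Q\propto s$ for any kink angle. For a small kink, let the crossing be at $x=x_*w$, so that $F(x_*)$ is the fraction of the kink angle lying between $\mathbf a_+$ and the curve. Then $\kappa_A=\theta F'(x_*)/w$, and Eq. (18) gives
$$Q\simeq\frac{3d_0^2\,D\,s}{[2\pi L^2\kappa_B\,\theta F'(x_*)]^{1/3}\,|\sin\varphi|}.\tag{24}$$

At fixed $\theta$, the $n^{-4/3}$ law sets in only at $n\sim L/w$. The power it carries is therefore proportional to $Q\,(w/L)^{1/3}\propto s^2\propto\chi^2$. This explains why the cusps of young loops radiate so little. Reference [3] obtained an approximate upper bound on $Q$, whereas Eq. (24) gives its early-time value.

### E. The relaxation of axial loops

For an axial loop, let $p_j^\pm$ be the weights in the gauges $e_\pm$, and let $p_j$ be their mean. By Eq. (3), only $j\equiv1\pmod m$ occur. Thus any $j\ne1$ has either $j\ge m+1$ or $j\le1-m$.

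In either gauge, the Fourier series for the area is $4\pi S=\ell^2\sum|z_j|^2/j$, as in Hurwitz's proof of the isoperimetric inequality. We define
$$\alpha=\frac{4\pi S}{L^2}=\sum_j\frac{p_j}{j}\le1,\qquad\beta=\frac{(m+1)\alpha-1}{m}\le1 .\tag{25}$$
The loop has angular momentum $\mu S/2$ about the axis, so $\alpha$ is its angular momentum in units of that of an ACO loop of the same length. We also define the sequence
$$\lambda_j=16\int_0^{2\pi|j|}\frac{1-\cos x}{x}\,dx ,$$
which increases with $|j|$. Its first values are $\lambda_1\approx39.0025$ and $\lambda_2\approx49.83$. We put $\Lambda=\lambda_{m-1}-\lambda_1>0$.

Our result is the following. *If a non-self-intersecting axial loop starts with $\alpha_0>1/m$, then at all later times $\Gamma\ge\lambda_1$ and*
$$1-p_1\le1-\beta\le\frac{1-\beta_0}{\beta_0}\,e^{-\Lambda s},\tag{26}$$
$$\int_s^\infty(\Gamma-\lambda_1)\,ds'\le\frac{1-\beta_0}{\beta_0}\,e^{-\Lambda s},\tag{27}$$
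$$\sqrt{\beta_0}\;\le\;\frac{L}{L_0}\,e^{\lambda_1s/2}\;\le\;1 .\tag{28}$$
*These bounds continue to hold through self-intersections, when the emitted looplets are discarded.*

Here we prove this between self-intersections. Each of the first two terms of Eq. (14) has $K=4/\xi$ for $0<\xi<\ell$. By Eq. (10), it gives $\partial_s|z_j|^2=-\frac12\lambda_j|z_j|^2$ in its own gauge. The third term affects neither $L$ nor $S$. Adding the contributions, we find the exact balance laws
$$\frac{dL^2}{ds}=-L^2\sum_j\lambda_jp_j,\qquad\frac{d(4\pi S)}{ds}=-L^2\sum_j\frac{\lambda_jp_j}{j}.\tag{29}$$
Thus $\Gamma=\sum\lambda_jp_j\ge\lambda_1$. For planar $\mathbf A$, this is the formula that Ref. [10] obtained from the radiation field, which checks Eq. (14).

Using $\sum p_j(\alpha-1/j)=0$, Eq. (29) gives
$$\frac{d\alpha}{ds}=\sum_{j\ne1}(\lambda_j-\lambda_1)\,p_j\Big(\alpha-\frac1j\Big).$$
For every allowed $j\ne1$,
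$$\Big(\alpha-\frac1j\Big)-\beta\Big(1-\frac1j\Big)=(1-\beta)\Big(\frac1{m+1}-\frac1j\Big)\ge0 .$$
Therefore
$$\frac{m}{m+1}\,\frac{d\beta}{ds}\ge\beta\sum_{j\ne1}(\lambda_j-\lambda_1)\,p_j\Big(1-\frac1j\Big).$$

We bound the sum in two ways. The first uses $1-1/j\ge m/(m+1)$. The second uses $\lambda_j-\lambda_1\ge\Lambda$, together with
$$\sum_j p_j\Big(1-\frac1j\Big)=1-\alpha=\frac{m}{m+1}(1-\beta).\tag{30}$$
Since $\beta_0>0$, we obtain
$$\frac{d\beta}{ds}\ge\beta\,(\Gamma-\lambda_1),\qquad\frac{d\beta}{ds}\ge\Lambda\,\beta\,(1-\beta).\tag{31}$$

The second inequality shows that $1/\beta-1$ decays at least as fast as $e^{-\Lambda s}$. Equation (30) also gives $1-p_1\le1-\beta$, and Eq. (26) follows.

The first inequality bounds the integral in Eq. (27) by $-\ln\beta\le1/\beta-1$. With Eq. (2), it also shows that $\beta L^2e^{\lambda_1s}$ never decreases, which gives the lower bound in Eq. (28). The upper bound follows from $\Gamma\ge\lambda_1$.

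As $p_1\to1$, the tangent $\zeta$ approaches a single circular mode in mean square. The rescaled loop thus converges to the ACO loop, up to a rotation. Integrating $dt=L\,ds/2G\mu$, we find that the proper lifetime lies between $\sqrt{\beta_0}$ and 1 times $L_0/\lambda_1G\mu$.

None of these bounds depends on the initial $\Gamma$. As an example, take $m=6$, and let the tangent of a planar $\mathbf A$ alternate by $\pm30^\circ$ about that of a circle. As the number of kinks grows, the initial $\Gamma$ diverges logarithmically, while $\alpha_0\to3/4$ and $\beta_0\to17/24$. The lifetime stays within about 16% of the ACO value, however many kinks there are.

### F. Self-intersections

Because $\Delta B$ fills the squares of Sec. III C, an axial loop intersects itself exactly when the plane curve $Z$ does. At first contact, $Z$ touches itself without crossing. The $m$ symmetric images of the contact then cannot interlace, so they pinch off $m$ nonoverlapping arcs.

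All $m$ reconnections occur within about one oscillation. Each removes an arc of $A$ and leaves $B$ with two segments. The remaining loop is therefore axial again.

Let each arc carry fractions $f_\pm\le1/m$ of $\Pi^\pm$. The remaining loop has squared length $(1-mf_+)(1-mf_-)L^2$. The inequality $4\pi S\le\Pi^+\Pi^-$ of Eq. (25) applies to each closed piece, and signed areas add. Hence
$$\alpha\le(1-mf_+)(1-mf_-)+mf_+f_- ,$$
which is equivalent to
$$\beta\le g_+g_-,\qquad g_\pm=1-(m+1)f_\pm .\tag{32}$$

Now $-1/m\le g_\pm\le1$, while $\alpha>1/m$ means $\beta>1/m^2$. So both $g_\pm$ are positive, and each is at least $\beta$. Thus
$$f_\pm\le\frac{1-\beta}{m+1}.\tag{33}$$

Each arc removes an area of at most $f_+f_-L^2/4\pi$. The quantity $\beta L^2=[4\pi(m+1)S-L^2]/m$ therefore changes by at least
$$L^2\,[\,f_++f_--(2m+1)f_+f_-\,].$$
This is nonnegative, since Eq. (33) gives $f_++f_-\ge2(m+1)f_+f_-$.

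At a self-intersection, then, $L$ decreases while $\beta L^2$ and $\beta$ do not. The condition $\alpha>1/m$ persists, and the arguments following Eq. (31) are unaffected. This completes the proof of Eqs. (26)–(28).

By Eqs. (26) and (33), the looplets become exponentially small relative to the loop as it ages. All self-intersections together multiply the length by a factor no smaller than $\sqrt{\beta_0}$. This is an exact counterpart of the minor losses seen in Ref. [3].

## VI. Conclusion

When one worldsheet function is smooth, backreaction acts on the fine structure of the other as a one-sided nonlinear diffusion of order 1/3. This fixes the decay of wiggles of any amplitude, and the shape and spectrum of a small rounded kink. At leading order it also fixes the strength of the resulting cusps.

For axial loops with $\alpha_0>1/m$, the whole history is controlled by the initial angular momentum and the order of the symmetry. Their structure decays, their self-intersections become ever smaller, and their time-averaged $\Gamma$ relaxes to 39.0025.

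We have assumed that solutions exist and are unique, and we have not treated loops on which both $A$ and $B$ are rough. Nor do we claim that generic loops approach the ACO loop. The conjecture of Ref. [3] is proved here for the axial family, and remains open for a full network population.

## Appendix A: Calculation of the short-distance force

Set $L=1$. In Eq. (6), put the observer and source at $u\pm\delta/2$, and integrate over $u$ and $\delta$. With $b$ and $\kappa$ on the right evaluated at the midpoint $u$,
$$\Delta B=b\,\delta+O(\delta^3),\qquad\Delta B^2=\tfrac1{12}\kappa^2\delta^4+O(\delta^6).$$
The numerators of $\phi$ and $\Phi$ are $\frac12\kappa^2\delta^2+O(\delta^4)$ and $\delta\,b\wedge b'+O(\delta^3)$. Each of these four functions is even or odd in $\delta$.

As $\delta$ increases, $\Delta B-y$ moves along a causal curve, so it enters the future light cone once. Let $\mathcal I=(\Delta B-y)^2$. The hypothesis of Sec. III B gives $|b\cdot y|\ge c\,|y^0|$.

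For $v'>v$, the vector $y$ is future directed. Put $y=\epsilon^3\hat y$ and $\delta=\epsilon\hat\delta$, with $\hat y^0$ near 1. Then
$$\epsilon^{-4}\mathcal I=\tfrac1{12}\kappa^2\hat\delta^4-2\hat\delta\,b\cdot\hat y+O(\epsilon^2),$$
and this is a smooth function of $\epsilon$, $\hat\delta$ and $\hat y$. At leading order the retarded root is
$$\delta_0=(24\,b\cdot y/\kappa^2)^{1/3}.$$
It is simple, with $\partial_\delta\mathcal I=\kappa^2\delta_0^3/4$.

The allowed $\hat y$ form a compact set. The implicit function theorem therefore gives, uniformly,
$$\phi=\oint du\,\frac{2}{\delta_0}+O(\epsilon),\qquad\Phi=\oint du\,\frac{4\,b\wedge b'}{\kappa^2\delta_0^2}+O(1).$$
The remainders are smooth in $\hat y$, so a derivative with respect to $y$ multiplies their bounds by $\epsilon^{-3}$. Thus
$$-\partial\phi=3^{-4/3}\oint du\,\kappa^{2/3}\,\frac{b}{(b\cdot y)^{4/3}}+O(|y^0|^{-2/3}).$$

The leading term of $\Phi$ is more singular than that of $\phi$, but it does not contribute. For each $u$ it depends on $y$ only through $b\cdot y$, so its exterior derivative is proportional to $b\wedge b\wedge b'=0$. Hence $\Psi=O(|y^0|^{-1})$.

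For $v'<v$, the vector $y$ is past directed. Put $y=\epsilon\hat y$ and $\delta=\epsilon\hat\delta$. Then
$$\epsilon^{-2}\mathcal I=\hat y^2-2\hat\delta\,b\cdot\hat y+O(\epsilon^2),$$
and its simple root $\hat\delta\simeq\hat y^2/(2\,b\cdot\hat y)$ is the retarded one. The same argument gives $\partial\phi=O(1)$ and $\Psi=O(|y^0|^{-1})$.

Finally, $|y^0|=|v'-v|$, and both terms of Eq. (7) carry a factor of order $|\tilde{\mathbf a}-\mathbf a|$. Substitution gives Eq. (11) with the remainder (12).

## Appendix B: Airy integrals

We use two standard Mellin transforms [14],
$$\int_0^\infty z^{r-1}\mathrm{Ai}(z)\,dz=\frac{\Gamma_E(r)}{3^{(r+2)/3}\,\Gamma_E\!\left(\frac{r+2}3\right)},$$
$$\int_0^\infty z^{r-1}\mathrm{Ai}^2(z)\,dz=\frac{2\,\Gamma_E(r)}{\sqrt\pi\;12^{(2r+5)/6}\,\Gamma_E\!\left(\frac{2r+5}6\right)}.$$

The first gives $\int x^{-r}dF=\Gamma_E(3r+1)/\Gamma_E(r+1)$ for the function $F$ of Eq. (22). This equals $\Gamma_E(r)^{-1}\int_0^\infty\nu^{r-1}e^{-\nu^{1/3}}d\nu$. By uniqueness of Mellin transforms, the Laplace transform of $F'$ is $e^{-\nu^{1/3}}$. Thus $F$ is the classical one-sided stable law of index 1/3, and Eq. (22) follows.

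For Eq. (16), measure $u$ from the point of the curve $\mathbf b$ nearest to $\hat{\boldsymbol\Omega}$. Then $\mathbf b_\perp\simeq(\kappa u,-\vartheta)$, and the phase in $\mathbf J$ is $k(\vartheta^2u/2+\kappa^2u^3/6)$. With $\vartheta_0=(2\kappa/k)^{1/3}$ and $z=\vartheta^2/\vartheta_0^2$,
$$|J_\perp|^2=\frac{4\pi^2\vartheta_0^4}{L^2\kappa^2}\,\big[\mathrm{Ai}'(z)^2+z\,\mathrm{Ai}(z)^2\big].$$

The bracket equals $\frac12(\mathrm{Ai}^2)''$. The second transform, continued to $r=-3/2$, gives
$$\tfrac12\int_0^\infty z^{-1/2}(\mathrm{Ai}^2)''\,dz=\frac{1}{12^{1/3}\,\Gamma_E(1/3)}.$$
Using $\Gamma_E(1/3)\Gamma_E(2/3)=2\pi/\sqrt3$, we obtain Eq. (16).
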